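\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\tk}{\widetilde\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}

\title{The magnitude function determines generic smooth Jordan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a generic smooth Jordan domain is determined up to congruence, among all smooth compact planar domains, by the asymptotic expansion of its magnitude function at large scale. For a generic planar domain of any topology, the expansion determines every boundary component. No convexity, symmetry or analyticity is assumed.
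\end{abstract}

\section{Introduction}

Leinster \cite{L13} attached to a metric space a number, its magnitude, which is modelled on the Euler characteristic of a category. Rescaling the metric by $t>0$ turns this number into the \emph{magnitude function} $M_X(t)$. For a finite subset $X=\{x_1,\dots,x_N\}$ of Euclidean space, $M_X(t)$ is obtained by inverting the matrix $(e^{-t|x_i-x_j|})_{i,j}$ and adding up the entries. For a compact subset it is the supremum over finite subsets (\cite{M13}).

How much of $X$ can be recovered from $M_X$? Non-isometric finite metric spaces can share a magnitude function, but O'Hara \cite{O25} showed that this is exceptional. If the distances are rationally independent, then the space can be read off from the behavior of $M_X(t)$ as $t\to\infty$.

Here we consider domains. For a smooth compact domain in $\RR^d$ the magnitude function has a complete asymptotic expansion in powers of $t$. This is due to Gimperlein and Goffeng \cite{GG} for odd $d$, and to Gimperlein, Goffeng and Louca \cite{GGL1,GGL2} in general. In analogy with Kac \cite{K}, the latter authors ask whether one can ``magnitude the shape of a drum'', that is, whether $M_X$ determines the domain (\cite{GGL2} Section 3.3). They observe that balls are determined, by the isoperimetric inequality. They also record an example of Meckes: in odd dimensions, a spherical cavity can be moved inside a ball without changing the magnitude function. To our knowledge the disc is the only planar domain that the literature shows to be determined.

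There is a parallel question in integral geometry. Convex polygons are not always determined by their chord length distribution (\cite{MC}), but generic ones are determined within their class (\cite{W}). O'Hara \cite{O26} has a corresponding theorem for the interpoint distance distribution of generic polygonal domains. He leaves open whether a generic polygon can share this distribution with a non-generic one.

We show that the answer to the question of \cite{GGL2} is affirmative for a generic smooth Jordan domain. The competing domain is arbitrary: it need not be generic, close to the given one, or of the same topology. As in the finite case, only the behavior at large scale is used. This may be unexpected, since apart from the area the expansion consists only of countably many integrals of local expressions in the curvature.

The proof has two ingredients. The first is an algebraic recursion for the whole expansion, which gives control of its coefficients uniformly in their order. The second is a perturbation of the boundary by three wave packets of frequencies $\la$, $2\la$ and $3\la$. Any domain with the same expansion must carry three such packets too. Their resonance forces the first packet to be nearly extremal in a Sobolev inequality, and hence to concentrate at a single point. At that point the curvature and the modulus of its derivative can be read off.

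\section{Main Theorem}

\begin{definition}
A \emph{domain} is a non-empty compact set $X\subset\RR^2$ that is a smooth two-dimensional submanifold with boundary. It need not be connected. It is a \emph{Jordan domain} if $\partial X$ is connected. We write $s$ for arc length on $\partial X$ and $\ka$ for the curvature, with the sign that makes it positive for a disc.

Two domains have the \emph{same boundary data} if there is a diffeomorphism between their boundaries that preserves arc length and $\ka$. They have the \emph{same expansion} if their magnitude functions differ by $O(t^{-N})$ as $t\to\infty$ for every $N$.
\end{definition}

\begin{definition}
Let $\mathcal E_n$ be the space of smooth embeddings of $n$ disjoint circles in $\RR^2$, with the $C^\infty$ topology. The image of $\iota\in\mathcal E_n$ is the boundary of a unique domain $X_\iota$. A subset of $\mathcal E_n$ is \emph{residual} if it contains a countable intersection of open dense sets. Residual sets are dense by Baire's theorem.
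\end{definition}

\begin{theorem}\label{theorem}
For each $n\ge1$ there is a residual set $\mathcal G_n\subset\mathcal E_n$ with the following property. Let $X=X_\iota$ with $\iota\in\mathcal G_n$, and let $Y$ be any domain with the same expansion as $X$.
\begin{enumerate}
\item[(1)] $X$ and $Y$ have the same boundary data.
\item[(2)] If $n=1$, then $Y$ is congruent to $X$.
\end{enumerate}
\end{theorem}

We write the expansion as
\begin{equation}\label{expansion}
2\pi M_X(t)\sim \operatorname{Area}(X)\,t^2+\sum_{w\ge0}C_w(X)\,t^{1-w}.
\end{equation}
Here $C_0=\frac32\operatorname{Length}(\partial X)$ (\cite{GGL2} Theorem 1.1). Along the way we obtain the following.

\begin{proposition}\label{leading}
For every $j\ge0$,
\[
C_{2j+2}(X)=\gamma_j\int_{\partial X}(\ka^{(j)})^2\,ds+\cdots,\qquad \gamma_j=\frac32\binom{1/2}{j+2},
\]
where the omitted terms have degree at least $4$ in $\ka$ and its derivatives. Among the domains with a given expansion, the number of boundary components and each derivative of the curvature are uniformly bounded.
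\end{proposition}

The second statement is the analogue of Melrose's theorem on isospectral drums \cite{Mel}. The first answers a question in \cite{GGL2} Remark 1.2 in the negative: for $j\ge1$, $C_{2j+2}$ is not a multiple of $\int\ka^{2j+2}ds$.

\begin{remark}
Part (1) is all that the expansion can give, since domains with the same boundary data have the same expansion (Lemma \ref{local}). Genericity cannot be dropped either. If two small bumps are put on a round circle, then sliding one of them along the circle does not change the expansion. We do not decide whether the full function $M_X$ determines the relative positions of the boundary components, and we do not treat higher dimensions.
\end{remark}

\section{Proof of the Theorem}

The recursion for the expansion is derived in Subsection \ref{s_large} and applied to the coefficients in Subsection \ref{s_coeff}. The wave packets are analyzed in Subsection \ref{s_high}. The remaining subsections deduce the theorem and the proposition.

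Throughout, $\mu=3/2$, and $C$ denotes a constant that may change from line to line. On a finite union of oriented circles we put $D=-i\,d/ds$, and we expand a function on each circle as $u=\sum_\xi\widehat u(\xi)e^{i\xi s}$. We write $\|u\|$ for the $L^2$ norm and $\|u\|_A$ for the sum of $|\widehat u(\xi)|$ over all frequencies and all circles. By the Cauchy--Schwarz inequality, a translation invariant $k$-linear form whose symbol is bounded by $1$ on $\xi_1+\dots+\xi_k=0$ is bounded by
\begin{equation}\label{young}
\|u_1\|\,\|u_2\|\,\|u_3\|_A\cdots\|u_k\|_A .
\end{equation}

\subsection{Asymptotic behavior at large scale}\label{s_large}

Put $A=(t^2-\Delta)^\mu$. By Meckes \cite{M15} (see also the introduction of \cite{GGL1}),
\[
M_X(t)=\frac1{2\pi t}\min\bigl\{\langle u,Au\rangle\bigm| u\in H^\mu(\RR^2),\ u=1\text{ on }X\bigr\}.
\]
Hence $2\pi M_X(t)=\operatorname{Area}(X)t^2+F_X(t)$, where
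\begin{equation}\label{F}
F_X(t)=\frac1t\min_u\Bigl(\langle u,(A-t^3)u\rangle+t^3\int_{X^c}u^2\Bigr).
\end{equation}
The minimizer is characterized by $Au=0$ outside $X$. Formula \eqref{F} also makes sense for the region $X_f=\{y\le f(x)\}$ in the flat cylinder $(\RR/2\pi\ZZ)\times\RR$. There $u$ equals $1$ on $X_f$ and differs by an $H^\mu$ function from a smooth step function that vanishes for large $y$.

Give $\ka^{(i)}$ the \emph{weight} $i+1$. For planar domains the next lemma is contained in \cite{GGL1,GGL2}. We recall the Wiener--Hopf construction, because we need it for $X_f$ as well.

\begin{lemma}\label{local}
There are polynomials $P_w$ in $\ka,\ka',\dots$, homogeneous of weight $w$ and invariant under $s\mapsto-s$, such that
\[
F_X(t)\sim\sum_{w\ge0}t^{1-w}\int_{\partial X}P_w\,ds
\]
for every domain and every $X_f$. The expansion is uniform in compact smooth families.
\end{lemma}

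\begin{proof}
Near the boundary use coordinates $(s,y)$, where $y$ is the signed distance, positive outside. The metric is $(1+\ka y)^2ds^2+dy^2$. The operator $t^{-3}A$ is a semiclassical pseudodifferential operator of order $3$. On the plane and on the cylinder alike, its full symbol is given by universal formulas in the metric (\cite{Z} Chapters 9 and 14). Put $\sigma=ty$, and expand the symbol in Taylor series in $y$ and in the tangential frequency. On functions of $(s,\sigma)$ whose gradient decreases rapidly in $\sigma$, this gives
\[
t^{-3}A\sim\sum_{k\ge0}t^{-k}A_k,\qquad A_0=(1-\partial_\sigma^2)^\mu .
\]
For $k\ge1$ the operator $A_k$ annihilates constants. It is a finite sum of terms $Q\,\sigma^p\,b(-i\partial_\sigma)\,\partial_s^l$, where $b$ is a symbol of order at most $3$ and $Q$ is a polynomial of weight $k-l$.

Let $1_+$ be the indicator function of $\sigma>0$, and define
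\[
U_0=1-(1+\partial_\sigma)^{-\mu}1_+,\qquad
U_k=-(1+\partial_\sigma)^{-\mu}1_+(1-\partial_\sigma)^{-\mu}\sum_{l=1}^kA_lU_{k-l}.
\]
For $k\ge1$, the function $U_k$ is supported in $\sigma\ge0$, and all $\sigma^p\partial_s^lU_k$ lie in $H^\mu$. The series $\sum t^{-k}U_k$ equals $1$ for $\sigma\le0$ and formally solves $Au=0$ for $\sigma>0$. A long partial sum, cut off at a fixed distance from $X$, is therefore admissible in \eqref{F}. It satisfies the Euler--Lagrange equation up to an arbitrarily high power of $1/t$ in the dual norm. By coercivity it gives the minimum up to an arbitrarily high power of $1/t$.

Inserting this partial sum into \eqref{F} and integrating in $\sigma$ gives the stated form. Each remainder is controlled by finitely many derivatives of $\ka$ and the width of the collar. Finally, we may average $P_w$ over the two orientations.
\end{proof}

Thus $C_w=\int P_w\,ds$. We now solve the problem for $X_f$ to all orders in $f$. The algebra is a form of the dressing method from integrable systems (cf.\ \cite{SW}).

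Put $\Lambda=(t^2-\partial_x^2)^{1/2}$, regard $f$ as a multiplication operator, and let
\[
G(z)=(1+\Lambda/z)^{-\mu}=\sum_{k\ge0}g_k\Lambda^kz^{-k},\qquad g_k=\binom{-\mu}{k}.
\]
Write $[\ \cdot\ ]_+$ for the part of a series with strictly positive powers of $z$. There is a unique formal series $\Psi=1+\Psi_1+\Psi_2+\cdots$, with $\Psi_k=[\Psi_k]_+$ a polynomial in $z$ that has degree $k$ in $f$, such that
\begin{equation}\label{Theta}
\Theta(z)=e^{zf}G(z)\Psi(z)\quad\text{contains no positive power of }z .
\end{equation}
Indeed, with $\Psi_0=1$, this condition is equivalent to
\begin{equation}\label{recursion}
\Psi_k=-\Bigl[G^{-1}\sum_{i=1}^k\frac{(zf)^i}{i!}\,G\,\Psi_{k-i}\Bigr]_+ .
\end{equation}
We have $\Psi_1=-zf$. By induction, $\Psi_k$ is homogeneous of degree $k$ in $(z,\Lambda)$. So the coefficient of $z$ in $\Psi_k$ is a linear combination of words with $k$ letters $f$ and $k-1$ letters $\Lambda$. The binomial coefficients in $G^{\pm1}$ grow polynomially, so by \eqref{recursion} the absolute values of the coefficients of these words add up to at most $(Ck)^{Ck}$. Put
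\[
\mathcal L(f)=-f-\Psi'(0)1,\qquad E(f)=\int\mathcal L(f)\,dx .
\]
The series $\mathcal L$ begins in degree $2$. Replacing $f$ by $f+c$ multiplies $\Psi$ by $e^{-cz}$, so it changes neither $\Theta$ nor $\mathcal L$.

\begin{proposition}\label{formula}
For a trigonometric polynomial $f$, the Taylor series of $F_{X_{\eps f}}(t)$ at $\eps=0$ is $2\pi\mu t+t^2E(\eps f)$.
\end{proposition}

\begin{proof}
Replace $y$ by $y-\eps f(x)$. Then \eqref{F} becomes a smooth family of coercive quadratic problems on a fixed affine space. The minimizer is smooth in $\eps$, and its Taylor series is the only admissible formal solution of $Au=0$ in $y>0$. We suppress $\eps$.

Take the two-sided Laplace transform $\int e^{-zy}(\,\cdot\,)\,dy$. In the new coordinates $A$ acts as $e^{zf}(\Lambda^2-z^2)^\mu e^{-zf}$. Let $v$ be the formal series whose transform is
\[
t^\mu e^{zf}(z+\Lambda)^{-\mu}\Psi(z)1 .
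\]
Each order in $f$ involves finitely many Fourier modes in $x$ and is holomorphic for $\re z>-t$. It is $O(|z|^{-\mu})$ at infinity by \eqref{Theta}. The value of the series at $z=0$ is $1$. Hence, order by order, $v$ lies in $H^{\mu-1}$, is supported in $y\ge0$ and decays exponentially, and $u=\int_y^\infty v$ is admissible.

The transform of $Av$ is
\[
R(z)=t^\mu e^{zf}(\Lambda-z)^\mu\Psi(z)1 .
\]
At each order it is holomorphic and of polynomial growth for $\re z<t$. So $Av$ and $Au$ vanish for $y>0$, and $u$ is the Taylor series of the minimizer.

Let $\chi(y)$ be a smooth step function equal to $1$ for $y\le1$. The Euler--Lagrange equation gives $\langle u-\chi,Au\rangle=0$. Therefore $tF$ is the total integral of $Au-t^3 1_{\{y<0\}}$. The transform of this distribution is $(t^3-R(z))/z$, so
\[
tF=-\int R'(0)\,dx=2\pi\mu t^2+t^3E(f). \qedhere
\]
\end{proof}

The $\eps$-derivatives of the quadratic forms above, and the coercivity constants, are bounded by powers of $t$. The same is then true of each $\eps$-derivative of $F_{X_{\eps f}}(t)$. By interpolation, the uniform expansion of Lemma \ref{local} may be differentiated in $\eps$.

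Now expand $\Lambda=t\sum_i\binom{1/2}{i}(-\partial_x^2/t^2)^i$, and write $\mathcal L=\sum_w t^{-1-w}\mathcal L_w$. Each $\mathcal L_w$ is a formal series in $f_x,f_{xx},\dots$. For $w\ge1$ we have proved that $\int P_w\,ds=\int\mathcal L_w\,dx$ for all trigonometric polynomials $f$. A polynomial symbol that vanishes on $\sum\xi_i=0$ is divisible by $\sum\xi_i$. Consequently
\begin{equation}\label{exact}
P_w\,ds-\mathcal L_w\,dx\ \text{ is the differential of a formal series in } f_x,f_{xx},\dots\qquad(w\ge1).
\end{equation}

\subsection{The coefficients of the expansion}\label{s_coeff}

Let $p_{w,k}(\xi_1,\dots,\xi_k)$ be the symmetric symbol of the part of $P_w$ of degree $k$ in $\ka$. That is, this part equals $\sum p_{w,k}(\xi)\prod_l\widehat\ka(\xi_l)e^{i\xi_ls}$. The symbol is a homogeneous polynomial of degree $w-k$, and it vanishes if $w-k$ is odd. We only use its restriction to $\sum\xi_l=0$.

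\begin{lemma}\label{bound}
There is an absolute constant $C$ such that, for $2\le k\le w$ and real $\xi$ with $\sum\xi_l=0$,
\[
|p_{w,k}(\xi)|\le w^{Ck}S^{\,w-k},\qquad\text{where } S=\tfrac12\sum_l|\xi_l| .
\]
\end{lemma}

\begin{proof}
We may assume $S=1$. Then every partial sum of the $\xi_l$ has modulus at most $1$. For $w^{-4}\le\tau\le w^{-2}$ put
\[
\zeta=\xi+i\tau(1,\dots,1,1-k).
\]
The $\zeta_l$ add up to zero. The sum over any non-empty proper subset has modulus between $w^{-4}$ and $1+1/w$.

Consider the commutative algebra with generators $e_1,\dots,e_k$, relations $e_l^2=0$, and derivation $\partial_se_l=i\zeta_le_l$. Give it the $\ell^1$ norm in which a monomial of degree $d$ has norm $\eps^d$, where $\eps=w^{-C_1}$ and $C_1$ is a large absolute constant. Then $\|\partial_s\|\le1+1/w$. Moreover $\partial_s$ has an inverse of norm at most $w^4$ on the span of the monomials other than $1$ and $e_1\cdots e_k$. Put
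\[
\ka=\sum_l e_l,\qquad \varphi=-\partial_s^{-1}\ka,\qquad \partial_x=(\cos\varphi)^{-1}\partial_s,\qquad f=\partial_s^{-1}\sin\varphi .
\]
In the last formula we omit the $e_1\cdots e_k$ term of $\sin\varphi$. This does not affect $\mathcal L(f)$, which has no linear part. A derivative has no $e_1\cdots e_k$ term, so by \eqref{exact} the coefficient of $e_1\cdots e_k$ in $\cos\varphi\cdot\mathcal L_w$ is $k!\,p_{w,k}(\zeta)$.

If $C_1$ is large, then $\|\varphi\|,\|f\|\le w^{10}\eps$ and $\|\partial_x\|\le1+2/w$. For complex $t$ with $|t|=1+3/w$, the binomial series for $\Lambda$ converges and $\|\Lambda\|\le2|t|\le5$. Hence
\[
\|\mathcal L\|\le\sum_{l=2}^k(Cl)^{Cl}\,5^l\,\|f\|^l\le1 .
\]
Cauchy's inequality in $t$ gives $\|\mathcal L_w\|\le(1+3/w)^{w+1}\le C$. Thus $|p_{w,k}(\zeta)|\le C\eps^{-k}$.

Finally, $p_{w,k}(\zeta)$ is a polynomial in $\tau$ of degree at most $w$. By the extremal property of the Chebyshev polynomial $T_w$, passing from $[w^{-4},w^{-2}]$ to $\tau=0$ costs a factor of at most $T_w\bigl(1+\frac2{w^2-1}\bigr)\le e^3$.
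\end{proof}

We also need some values of the symbols. Note that $|\gamma_j|\asymp j^{-3/2}$.

\begin{lemma}\label{values}
\begin{enumerate}
\item[(1)] $p_{2j+2,2}(\xi,-\xi)=\gamma_j\xi^{2j}$.
\item[(2)] The number $\alpha_j=3\,p_{2j+3,3}(1,-1,0)/\gamma_j$ is not zero.
\item[(3)] $|p_{2j+3,3}(1,2,-3)|\asymp9^j|\gamma_j|$ as $j\to\infty$.
\item[(4)] The number $\beta_j=6\,p_{2j+2,4}(1,-1,0,0)/\gamma_j$ satisfies $|\beta_j|\asymp j^3$ as $j\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We set $t=1$ and recover the weights by counting derivatives. Put $\rho(\xi)=\sqrt{1+\xi^2}$. Write
\[
\Theta=(1+\theta_1z^{-1}+\theta_2z^{-2}+\cdots)\,\Theta_0 .
\]
At $f=0$ we have $\Theta_0=1$ and $\theta_k=g_k\Lambda^k$. Let a dot denote the derivative with respect to $f$ in a direction $h$. By \eqref{Theta},
\[
\Psi^{-1}\dot\Psi=\Theta^{-1}\dot\Theta-z\,\Theta^{-1}h\,\Theta .
\]
The left side contains only positive powers of $z$, so it equals $-z\Theta_0^{-1}h\Theta_0$. Substituting this back, we get
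\begin{equation}\label{lax}
\dot\Theta_0=[h,\theta_1]\Theta_0,\qquad
\dot\theta_k=[h,\theta_{k+1}]-\theta_k[h,\theta_1].
\end{equation}
Since $\Psi(0)=1$, we also get
\begin{equation}\label{hessian}
\dot E=\int(\Theta_0^{-1}h\,\Theta_01-h)\,dx,\qquad
\ddot E=\int\Theta_0^{-1}[h,[h,\theta_1]]\,\Theta_01\,dx .
\end{equation}

(1) Put $N=\Lambda-1$. By \eqref{hessian}, the quadratic part of $E$ is $\mu\int fNf\,dx$. Since $\ka=-f_{xx}+O(f^3)$, the claim follows from the Taylor series of $\mu(\rho-1)$.

\smallskip
(2), (3) Put $\ad=[f,\cdot\,]$, and note that $\ad^3(\Lambda^2)=0$. By \eqref{lax} and \eqref{hessian}, the third derivative of $E$ at $0$ in the direction $f$ is
\[
-\mu^2\int\bigl(3(\ad\Lambda)(\ad^2\Lambda)+\Lambda(\ad^3\Lambda)\bigr)1\,dx .
\]
The operators $\ad\Lambda$ and $\ad^3\Lambda$ are antisymmetric. Also $(\ad\Lambda)1=-Nf$ and $(\ad^2\Lambda)1=N(f^2)-2fNf$. So the cubic part of $E$ is
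\[
\mu^2\int\Bigl(f(Nf)^2-\tfrac12f^2N^2f\Bigr)dx .
\]
Now $\ka$ is odd in $f$ and $ds$ is even in $f$, and terms linear in $\ka$ integrate to zero on a periodic graph. With $n_l=\rho(\xi_l)-1$ we therefore have
\[
(\xi_1\xi_2\xi_3)^2\sum_jp_{2j+3,3}(\xi)=\frac{\mu^2}3\,T(\xi),\qquad
T=n_1n_2+n_2n_3+n_3n_1-\tfrac12(n_1^2+n_2^2+n_3^2).
\]
First,
\[
T\bigl(\xi+\tfrac\zeta2,-\xi+\tfrac\zeta2,-\zeta\bigr)=\zeta^2\Bigl(\rho(\xi)+\frac1{2\rho(\xi)^2}-\frac32\Bigr)+O(\zeta^4).
\]
The coefficient of $\xi^{2j+4}$ in the bracket is $\binom{1/2}{j+2}+\frac12(-1)^j\ne0$. This proves (2). Next, $T(x,2x,-3x)$ differs from
\[
\rho(3x)\bigl(\rho(x)+\rho(2x)-1\bigr)
\]
by a function holomorphic in $|x|<1/2$. The second factor equals $(\sqrt8+\sqrt5-3)/3>0$ at $x=\pm i/3$. By Darboux's theorem, the coefficient of $x^{2j+6}$ has modulus $\asymp9^jj^{-3/2}$. This proves (3).

\smallskip
(4) Let the graph of $f=-cx^2/2+O(c^3)$ be an arc of a circle of curvature $c$. Take $h=V(s)\sqrt{1+f_x^2}$ with $V$ compactly supported. By \eqref{exact} we may compute the second variation in two ways. We work formally in $c$, up to order $c^2$.

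Modulo derivatives, $P_w$ is a multiple of $\ka^w$ plus monomials with at least two differentiated factors. The first variation of $\ka$ is $-V''-c^2V$. So for large $j$, half the second variation of $C_{2j+2}$ is the quadratic form in $V$ with symbol
\begin{equation}\label{side1}
\gamma_j(\xi^2-c^2)^2\bigl(\xi^{2j}+\beta_jc^2\xi^{2j-2}\bigr)+O(c^4).
\end{equation}
Odd weights contribute only odd powers of $c$.

By \eqref{hessian}, $\frac12\ddot E=-\int V\,\mathcal BV\,ds$ up to a term with no derivatives on $V$. Here $\mathcal B=m_1\theta_1m_2$, where $m_1,m_2$ are functions of the form $1+O(c)$. They depend only on derivatives of $f$, so their coefficients of $c^l$ are polynomials in $x$ of degree at most $l$. We compute the coefficient of $c^2$ in $(\mathcal Be^{i\xi s})(0)$, using the rule that multiplication of $e^{i\xi x}$ by $x$ acts as $-i\partial_\xi$. The result is a polynomial in $\xi$, $\rho$ and $\rho^{-1}$. We discard polynomial multiples of $\rho^l$ with $l\ge-4$. This allows us to ignore $m_1$ and $m_2$, and to replace $\xi^2$ by $-1$.

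Since $s=x+c^2x^3/6+\cdots$, the term $g_1\Lambda$ of $\theta_1$ contributes $\mu\xi\rho'''/6$, that is, $\frac\mu2\rho^{-5}$. The other contribution comes from the quadratic term $\frac12\ddot\theta_1$. At the origin and in the direction $f$, formula \eqref{lax} gives
\begin{align*}
\dot\theta_1&=g_2f\Lambda^2-g_1^2\Lambda f\Lambda+(g_1^2-g_2)\Lambda^2f,\\
\dot\theta_2&=g_3f\Lambda^3-g_1g_2\Lambda^2f\Lambda+(g_1g_2-g_3)\Lambda^3f,\\
\ddot\theta_1&=[f,\dot\theta_2]-g_1\dot\theta_1[f,\Lambda]-g_1\Lambda[f,\dot\theta_1].
\end{align*}
The word $\Lambda^af\Lambda^bf\Lambda^{3-a-b}$ contributes $\frac14\rho^{3-a-b}\partial_\xi^2(\rho^b\partial_\xi^2\rho^a)$, which reduces to
\[
a(a-2)(a+b-4)(a+b-6)\cdot\tfrac14\rho^{-5}.
\]
The integer factor is $-15,-8,-3,9$ for $(a,b)=(1,0),(1,1),(1,2),(3,0)$ respectively, and is $0$ otherwise. In units of $\frac14\rho^{-5}$, the three terms of $\ddot\theta_1$ thus give
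\[
9(g_3-g_1g_2),\qquad-5g_1^3,\qquad4g_1^3 .
\]
For the transpose of $\mathcal B$ the words are reversed, and the three terms give
\[
9g_3+3g_1g_2,\qquad7g_1^3-12g_1g_2,\qquad-8g_1^3 .
\]
Both sums equal $4\mu^3-3\mu$. Hence the coefficient of $c^2$ in the symbol of $\frac12\ddot E$ is
\[
-\frac{\mu(1+4\mu^2)}8\,\rho^{-5}+(\text{discarded terms}).
\]
The coefficient of $\xi^{2j+2}$ has modulus $\asymp j^{3/2}$ in $\rho^{-5}$, and is $O(j)$ in the discarded terms. Comparison with \eqref{side1} gives $|\gamma_j(\beta_j-2)|\asymp j^{3/2}$, which proves (4).
\end{proof}

From now on we use the normalized coefficients and the Sobolev norms
\[
I_j=C_{2j+2}/\gamma_j,\qquad K_j=C_{2j+3}/\gamma_j,\qquad N_a=\bigl\||D|^a\ka\bigr\|^2 .
\]
The quadratic part of $I_j$ is $N_j$. Let $\mathcal D_B$ be the class of domains that have at most $B$ boundary components, each of length between $1/B$ and $B$, and that satisfy $\|\ka\|_{C^2}\le B$.

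\begin{lemma}\label{fixed}
For fixed $j\ge2$ and $B$, we have uniformly on $\mathcal D_B$
\begin{align*}
I_j&=N_j+\beta_j\int\ka^2(\ka^{(j-1)})^2ds+O(1+N_{j-3/2}),\\
K_j&=\alpha_j\int\ka\,(\ka^{(j)})^2ds+O(1+N_{j-1/2}).
\end{align*}
\end{lemma}

\begin{proof}
The norms $\|\ka\|_A$ and $\|\ka'\|_A$ are bounded on $\mathcal D_B$. Order the frequencies so that $|\xi_1|\ge|\xi_2|\ge\cdots$. Then $|\xi_1|\le k|\xi_2|$. By \eqref{young}, a symbol of degree $d$ contributes $O(N_{d/2})$. This disposes of the terms with $k\ge5$.

For $k=3,4$, subtract the symmetric symbol of the displayed integral. By the definitions of $\alpha_j$ and $\beta_j$, the difference vanishes when $\xi_3=\dots=\xi_k=0$. It is therefore $O(|\xi_3||\xi_1|^{d-1})$ and contributes $O(N_{(d-1)/2})$.
\end{proof}

\subsection{Asymptotic behavior at high frequency}\label{s_high}

We first explain how to perturb the curvature of a closed curve. Let $\varphi(s)$ be its tangent angle. Since $\cos\varphi$ and $\sin\varphi$ are linearly independent, there are real trigonometric polynomials $\psi_1,\psi_2$ such that the two numbers $\int\psi_le^{i\varphi}ds$ are linearly independent over $\RR$. For a small periodic function $\psi$, the implicit function theorem gives small $c_1,c_2$ with
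\[
\int e^{i(\varphi+\psi+c_1\psi_1+c_2\psi_2)}ds=0 .
\]
The new angle defines a nearby closed curve of the same length. We parametrize it using the original arc length function. In particular, the embeddings whose curvature is a trigonometric polynomial in $s$ on each component are dense in $\mathcal E_n$.

Fix such an embedding $\iota_0$, with domain $X_0$ and curvature $\ka_0$. Fix also an integer $m\ge3$, a component of $\partial X_0$ of length $\ell$, and complex trigonometric polynomials $a_1,a_2,a_3$ on this component with $\|a_k\|=1$. We extend the $a_k$ by zero to the other components. For large $\la\in(2\pi/\ell)\ZZ$, the construction above gives embeddings $\iota_\la$ with curvature
\begin{equation}\label{probe}
\ka_\la=\ka_{0,\la}+2\re\sum_{k=1}^3\eta_k\la^{-km}a_k(s)e^{ik\la s},\qquad \eta_1=\eta_2=1,\quad\eta_3=\la^{-1/8}.
\end{equation}
Here $\ka_{0,\la}$ is a trigonometric polynomial of bounded degree that tends to $\ka_0$. We have $\iota_\la\to\iota_0$ in $C^m$ and $\ka_\la\to\ka_0$ in $C^{m-1}$. Put $J=\lceil(\log\la)^2\rceil$.

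\begin{proposition}\label{packet}
Fix $B$. Suppose that, along a sequence $\la\to\infty$, we are given domains $Y_\la\in\mathcal D_B$ whose curvatures $\tk=\tk_\la$ satisfy
\begin{equation}\label{hyp}
|I_j(\tk)-I_j(\ka_\la)|\le1,\qquad|K_j(\tk)-K_j(\ka_\la)|\le1\qquad(0\le j\le J+1).
\end{equation}
Then, along a subsequence, there are non-negative functions $b=b_\la\in H^1(\partial Y_\la)$ such that
\begin{enumerate}
\item[(1)] $\displaystyle\liminf\,\max b\ge\re\int a_1a_2\overline{a_3}\,ds$;
\item[(2)] $\displaystyle\int\tk^{\,l}\,b^2\,ds\to\int\ka_0^{\,l}\,|a_1|^2\,ds$ for $l=0,1,2$;
\item[(3)] $\limsup\|b'\|\le\|a_1'\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
We write $P\lessapprox Q$ if $P\le(\log\la)^CQ$ for large $\la$. Steps 1--4 prove (1) using coefficients whose order grows with $\la$. Step 5 proves (2) and (3) using coefficients of fixed order.

\medskip\noindent
\emph{Step 1. Weights.} Define
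\[
\omega(x)=\omega_J(x)=\begin{cases}x&(0\le x\le J),\\ J+J\log(x/J)&(x\ge J).\end{cases}
\]
The definition and Stirling's formula give
\begin{equation}\label{weights}
\frac{(2x)^p}{p!}\le e^{2\omega_J(x)}\ \ (p\le2J),\qquad
e^{2\omega_J(x)}\lessapprox\sum_{j\le J}\frac{(2x)^{2j}}{(2j)!},\qquad
e^{\omega_{J+1}(x)-\omega_J(x)}\asymp1+\frac xJ .
\end{equation}
If $\sum\xi_l=0$ and $S=\frac12\sum|\xi_l|$, then $|\xi_l|\le S$ for each $l$. Since $\omega$ is concave and $\omega(0)=0$, we have $\omega(r|\xi_l|)\ge(|\xi_l|/S)\,\omega(rS)$. Hence
\begin{equation}\label{concave}
2\omega(rS)\le\sum_l\omega(r|\xi_l|).
\end{equation}
For $0<r\le r_0:=m\la^{-1}\log\la$ put
\[
\nu_j=\nu_j(r)=\frac{(2r)^{2j}}{(2j)!},\qquad\ka^{[r]}=e^{\omega(r|D|)}\ka .
\]
Let $j\le J+1$. For $p\le2j-2$ we have $\nu_jS^p\le(2r)^{2j-p}e^{2\omega(rS)}$. By Lemma \ref{bound}, \eqref{concave} and \eqref{young}, the part of $\nu_jI_j$ of degree $k\ge4$ is therefore bounded by
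\[
J^{Ck}r^{k-2}\|\ka^{[r]}\|_A^{k-2}\|\ka^{[r]}\|^2 .
\]
The part of $\nu_jK_j$ of degree $k\ge5$ obeys the same bound with $r^{k-3}$ in place of $r^{k-2}$. Let $K_j^{(3)}$ be the cubic part of $K_j$. If $r\|\ka^{[r]}\|_A\le\la^{-1/4}$, then summing over $k$ gives
\begin{equation}\label{nonlinear}
\nu_j|I_j-N_j|\lessapprox r^2\|\ka^{[r]}\|_A^2\|\ka^{[r]}\|^2,\qquad
\nu_j|K_j-K_j^{(3)}|\lessapprox r^2\|\ka^{[r]}\|_A^3\|\ka^{[r]}\|^2 .
\end{equation}
Since $e^{r_0k\la}=\la^{km}$, we have $\|\ka_\la^{[r]}\|_A=O(1)$ and $\sum_j\nu_jN_j(\ka_\la)=O(1)$, uniformly for $r\le r_0$.

\medskip\noindent
\emph{Step 2. A first bound for $\tk$.} Put $W(r)=\sum_{j\le J+1}\nu_j(r)N_j(\tk)$. By \eqref{weights} and the Cauchy--Schwarz inequality,
\[
\|\tk^{[r]}\|^2\lessapprox W(r),\qquad\|\tk^{[r]}\|_A^2\lessapprox W(r)/r .
\]
Suppose that $W(r)\le\la^{1/4}$. Then \eqref{nonlinear} applies to $\tk$, and the sum of its errors over $j$ is $\lessapprox rW(r)^2=o(1)$. So \eqref{hyp} gives $W(r)\le C$. Since $W$ is continuous and $W(0)=\|\tk\|^2=O(1)$, we conclude that $W(r_0)\le C$.

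From now on $r=r_0$ and $v=\tk^{[r]}$. We have shown that $\|v\|\lessapprox1$.

\medskip\noindent
\emph{Step 3. The frequencies of $\tk$.} Let $d(\xi)$ be the distance from $|\xi|$ to $\{0,\la,2\la,3\la\}$, and put
\[
\Phi(\xi)=\xi^2\prod_{k=1}^3\Bigl(\frac{\xi^2}{\la^2}-k^2\Bigr)^2\sum_{j\le J-6}\nu_j\xi^{2j}=\sum_{j=1}^{J+1}\phi_j\xi^{2j}.
\]
The factor in front of the sum over $j\le J-6$ is comparable to $d(\xi)^2(1+|\xi|/\la)^{12}$. By \eqref{weights},
\[
\Phi(\xi)\lessapprox d(\xi)^2e^{2\omega(r|\xi|)}\lessapprox\Phi(\xi).
\]
Also $|\phi_j|\lessapprox\la^2\nu_j$, because $\nu_{j-l}\le(j/r)^{2l}\nu_j$. In particular $\sum|\phi_j|\lessapprox1$.

Compare $\sum\phi_jI_j$ for $\tk$ and for $\ka_\la$. Since $\|d(D)\ka_\la^{[r]}\|=O(1)$, the estimates \eqref{hyp} and \eqref{nonlinear} give
\[
\|d(D)v\|^2\lessapprox1+\|v\|_A^2 .
\]
On the other hand, for $R\ge1$ the Cauchy--Schwarz inequality with weight $R^2+d^2$ gives
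\[
\|v\|_A^2\le C\bigl(R\|v\|^2+R^{-1}\|d(D)v\|^2\bigr).
\]
Taking $R$ to be a large power of $\log\la$, we obtain
\begin{equation}\label{apriori}
\|v\|_A\lessapprox1,\qquad\|d(D)v\|\lessapprox1 .
\end{equation}
For $|k|\le3$ let $v_k$ be the part of $v$ with frequencies in the \emph{$k$-th band} $|\xi-k\la|\le\sqrt\la$. Then $v_{-k}=\overline{v_k}$. By \eqref{apriori}, the remainder $v-\sum v_k$ has $L^2$ norm $\lessapprox\la^{-1/2}$, and both errors in \eqref{nonlinear} are $\lessapprox\la^{-2}$.

\medskip\noindent
\emph{Step 4. The resonance.} Let $k\in\{2,3\}$ and $j=\lfloor km\log\la\rfloor$. Put
\[
\pi_j(\xi)=\nu_j\xi^{2j}e^{-2\omega(r|\xi|)}\le1,
\]
so that $\nu_jN_j(\tk)=\|\pi_j(D)^{1/2}v\|^2$. By Stirling's formula $\pi_j(k\la)\asymp(\log\la)^{-1/2}$. On the bands $\pm k$ we have $\pi_j=(1+o(1))\,\pi_j(k\la)$. On the bands $\pm l$, where $l\in\{1,2,3\}$ and $l\ne k$,
\[
\pi_j\le C\la^{-2m(l-k-k\log(l/k))}\le C\la^{-1},
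\]
because $l-k-k\log(l/k)>1/6$ in each case. The bound $C\la^{-1}$ holds on the band $0$ as well. Comparing $\nu_jI_j$ for $\tk$ and $\ka_\la$, we get
\begin{equation}\label{mass}
\|v_k\|=(1+o(1))\,\eta_k\qquad(k=2,3).
\end{equation}

Now take $j=\lfloor3m\log\la\rfloor$. The quantity $\nu_jK_j^{(3)}(\tk)$ is the cubic form in $v$ with symbol
\[
q(\xi)=\nu_j\gamma_j^{-1}p_{2j+3,3}(\xi)\exp\Bigl(-\sum_l\omega(r|\xi_l|)\Bigr).
\]
By Lemma \ref{bound} and \eqref{concave} we have $|q|\lessapprox\pi_j(S)$, where now $S=\max|\xi_l|$. Split each factor $v$ into the bands and the remainder, and use \eqref{young}:
\begin{itemize}
\item Terms that contain the remainder are $\lessapprox\la^{-1/2}$.
\item Terms that avoid the bands $\pm3$ are $\lessapprox\la^{-1}$.
\item Terms with bands $(0,3,-3)$, in any order, are $\lessapprox\|v_3\|^2\lessapprox\la^{-1/4}$.
\end{itemize}
What is left are the twelve terms with bands $\pm(1,2,-3)$ in some order.

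The polynomial $p_{2j+3,3}$ has modulus $\lessapprox(3\la)^{2j}$ on the disc of radius $\la/j$ about $(\la,2\la,-3\la)$ in the plane $\sum\xi_l=0$. By Markov's inequality its gradient there is $\lessapprox\la^{-1}(3\la)^{2j}$. So on these twelve terms $|q-q_0|\lessapprox\la^{-1/2}$, where
\[
q_0=q(\la,2\la,-3\la)=\frac{p_{2j+3,3}(1,2,-3)}{9^j\gamma_j}\,\pi_j(3\la).
\]
By Lemma \ref{values} (3), $|q_0|\asymp(\log\la)^{-1/2}$. Altogether,
\[
\Bigl|\nu_jK_j(\tk)-12\,q_0\re\int v_1v_2\overline{v_3}\,ds\Bigr|\lessapprox\la^{-1/4}.
\]
The same computation applies to $\ka_\la$. Since $\eta_3=\la^{-1/8}$, the hypothesis \eqref{hyp} gives
\[
\re\int v_1v_2\overline{v_3}\,ds=\eta_3\Bigl(\re\int a_1a_2\overline{a_3}\,ds+o(1)\Bigr).
\]
The left side is at most $\max|v_1|\cdot\|v_2\|\|v_3\|$.

Let $u$ be $\la^m$ times the part of $\tk$ in the band $1$, and put $b=|u|$. By \eqref{apriori}, $\|u-v_1\|_A\lessapprox\la^{-1/2}$. Together with \eqref{mass}, this proves (1).

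\medskip\noindent
\emph{Step 5. Coefficients of fixed order.} In this step $j$ is fixed as $\la\to\infty$. Put $n_j=\frac12\la^{2m-2j}N_j$. For $j\ge m+1$ we have $n_j(\ka_\la)\to1$. Lemma \ref{fixed} and interpolation give $I_j=N_j+O(1+N_j^{1-1/j})$, so $n_j(\tk)\to1$ too. Hence $N_a(\tk)=O(\la^{2a-2m})$ for every fixed real $a\ge m+1$. Using Lemma \ref{fixed} again, we get
\[
n_j(\tk)=n_j(\ka_\la)+O(\la^{-2})\qquad(j\ge m+3).
\]
Consider the second differences
\[
R_j(\ka)=\la^2(n_{j+2}-2n_{j+1}+n_j)=\tfrac12\la^{2m+2}\bigl\|(D/\la)^j(D^2/\la^2-1)\ka\bigr\|^2 .
\]
For $j\ge m+3$, formula \eqref{probe} gives $R_j(\ka_\la)\to4\|a_1'\|^2$. So $R_j(\tk)$ is bounded. Outside the bands $\pm1$ we have $(\xi^2/\la^2-1)^2\ge1/\la$. It follows that $\|u\|\to1$ and that
\[
\la^{m-j}\tk^{(j)}=2\re(i^ju)+o(1)\quad\text{in }L^2 .
\]
The frequencies of $u^2$ are close to $2\la$, and $\tk$ is bounded in $C^2$. Hence $\int\tk^{\,l}u^2ds\to0$ for $l=1,2$, and
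\[
\tfrac12\la^{2m-2j}\int\tk^{\,l}(\tk^{(j)})^2ds=\int\tk^{\,l}\,b^2ds+o(1).
\]
The formula for $K_j$ in Lemma \ref{fixed}, with $\alpha_j\ne0$, now gives (2) for $l=1$.

Pass to a subsequence along which $\int\ka_0^2|a_1|^2ds-\int\tk^2b^2ds$ has a limit $Z$. For every $j\ge m+4$, the formula for $I_j$ in Lemma \ref{fixed} gives
\[
n_j(\tk)=n_j(\ka_\la)+\la^{-2}\bigl(\beta_jZ+o(1)\bigr).
\]
Therefore
\[
R_j(\tk)\to R_j^\infty:=4\|a_1'\|^2+(\beta_{j+2}-2\beta_{j+1}+\beta_j)Z .
\]
The sequence $R_j^\infty$ is non-negative, and $(R^\infty_{j+1})^2\le R^\infty_jR^\infty_{j+2}$ by the Cauchy--Schwarz inequality. If such a sequence ever increases, then it grows exponentially. By Lemma \ref{values} (4) ours grows at most polynomially, so it is bounded. If $Z\ne0$, this forces $\beta_j=O(j^2)$, contrary to Lemma \ref{values} (4). Hence $Z=0$, which is (2) for $l=2$.

We now know that $R_j(\tk)\to4\|a_1'\|^2$. The bands $\pm1$ alone contribute $(4+o(1))\|(D-\la)u\|^2$ to $R_j(\tk)$. Since $|b'|\le|(D-\la)u|$ almost everywhere, (3) follows.
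\end{proof}

We next choose $a_1,a_2,a_3$ so that (1)--(3) leave $b$ almost no freedom. Define the \emph{signature} of a domain by
\[
\sig_X\colon\partial X\to\RR^2,\qquad\sig_X=\bigl(\ka,(\ka')^2\bigr).
\]

\begin{corollary}\label{point}
Given $X_0$, $x\in\partial X_0$, $B$ and $\eps>0$, one can choose $a_1,a_2,a_3$ on the component of $x$ with the following property. For any $m\ge3$ and any $Y_\la$ as in Proposition \ref{packet}, there are arbitrarily large $\la$ and points $y\in\partial Y_\la$ with
\[
|\sig_{Y_\la}(y)-\sig_{X_0}(x)|<\eps .
\]
\end{corollary}

\begin{proof}
Let $\delta>0$ be small. The implied constants below depend only on $X_0$ and $B$. Put $\|b\|_\delta^2=\|b\|^2+\delta^2\|b'\|^2$. For a point $y$ on a boundary component of length $\ell'$, let
\[
\Gamma_y(s)=\delta^{-1/2}\sum_{k\in\ZZ}e^{-|s-y+k\ell'|/\delta}
\]
on that component, and let $\Gamma_y=0$ on the others. Then $\langle b,\Gamma_y\rangle_\delta=2\delta^{1/2}b(y)$. Up to errors that are exponentially small in $1/\delta$, we have $\|\Gamma_y\|^2=1$ and $\|\Gamma_y\|_\delta^2=2$.

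Choose $a_1$ real with $\|a_1\|=1$ and $\|a_1-\Gamma_x\|_\delta\le\delta^6$. Then
\[
\|a_1\|_\delta^2=2+O(\delta^6),\qquad\delta^{1/2}a_1(x)=1+O(\delta^6).
\]
Choose $a_2$ so that $|a_2|^2$ is a Fej\'er kernel centered at $x$, of order so high that $\|a_1a_2\|\ge a_1(x)-\delta^6$. Put $a_3=a_1a_2/\|a_1a_2\|$.

Let $b$ be given by Proposition \ref{packet}, and let $y$ be a point where $b$ is maximal. For large $\la$ in the subsequence,
\[
\|b-\Gamma_y\|_\delta^2=\|b\|_\delta^2-4\delta^{1/2}b(y)+\|\Gamma_y\|_\delta^2\le2-4+2+O(\delta^6).
\]
Hence $b^2-\Gamma_y^2=O(\delta^3)$ in $L^1$. By Taylor's formula, the mean and the variance of $\tk$ with respect to $b^2ds$ are
\[
\tk(y)+O(\delta^2)\qquad\text{and}\qquad\tfrac12\delta^2\,\tk'(y)^2+O(\delta^3).
\]
The same holds for $\ka_0$ at $x$ with respect to $a_1^2ds$. By Proposition \ref{packet} (2), the two signatures differ by $O(\delta)$.
\end{proof}

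\subsection{Proof of Part (1) of Theorem \ref{theorem}}

\begin{lemma}\label{inclusion}
For $\iota$ in a residual subset of $\mathcal E_n$, every domain $Y$ with the same expansion as $X=X_\iota$ satisfies $\sig_X(\partial X)\subset\sig_Y(\partial Y)$.
\end{lemma}

\begin{proof}
Fix a point $\tau$ of the parameter circles, an integer $B$, and $\eps>0$. Let $\mathcal A(\tau,B,\eps)$ be the set of $\iota$ with the following property: every $Y\in\mathcal D_B$ with the same expansion as $X_\iota$ has a boundary point $y$ with
\[
|\sig_Y(y)-\sig_{X_\iota}(\iota(\tau))|<2\eps .
\]
We claim that the interior of $\mathcal A=\mathcal A(\tau,B,\eps)$ is dense.

If not, the complement of $\mathcal A$ is dense in some non-empty open set $\mathcal O$. Choose $\iota_0\in\mathcal O$ whose curvature is a trigonometric polynomial on each component. Choose $m\ge3$ so that $\mathcal O$ contains a $C^m$ neighborhood of $\iota_0$. Take $a_1,a_2,a_3$ from Corollary \ref{point} with $x=\iota_0(\tau)$. Then $\iota_\la\in\mathcal O$ for large $\la$.

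Each $I_j$ and $K_j$ is continuous on $\mathcal E_n$. So we can choose $\iota_\la'\notin\mathcal A$ so close to $\iota_\la$ that their values of $I_j$ and $K_j$ differ by at most $1$ for $j\le J+1$, and their signatures at $\tau$ differ by at most $1/\la$. Let $Y_\la\in\mathcal D_B$ be a domain that witnesses $\iota_\la'\notin\mathcal A$. Then \eqref{hyp} holds. The signature of $\iota_\la'$ at $\tau$ tends to $\sig_{X_0}(x)$, so Corollary \ref{point} contradicts the choice of $Y_\la$. This proves the claim.

Intersect the sets $\mathcal A(\tau,B,\eps)$ over a countable dense set of $\tau$, all integers $B\ge1$ and all rational $\eps>0$. Every domain $Y$ lies in some $\mathcal D_B$, and $\sig_Y(\partial Y)$ is compact. The lemma follows.
\end{proof}

It remains to recover the boundary from its signature. Signatures are a standard tool for recognizing curves (\cite{CO}). Non-congruent closed curves can share a signature (\cite{GK}), and higher derivatives can be used to restore uniqueness (\cite{KK}). We need a version in which only an inclusion of signatures is known.

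Call a domain $X$ \emph{regular} if
\begin{enumerate}
\item[(i)] $\ka''\ka'''\ne0$ at every point where $\ka'=0$, and
\item[(ii)] the map $(\ka,(\ka')^2,\ka'')\colon\partial X\to\RR^3$ is injective.
\end{enumerate}
Failure of (i) imposes two independent conditions on the jet at one point. Failure of (ii) imposes three on the jets at two points, for one of the choices of sign in $\ka'(s_1)=\pm\ka'(s_2)$. By the multijet transversality theorem, $X_\iota$ is regular for a residual set of $\iota$.

\begin{lemma}\label{reconstruct}
Let $X$ be regular. Let $Y$ be a domain such that $\sig_X(\partial X)\subset\sig_Y(\partial Y)$ and $\operatorname{Length}(\partial Y)=\operatorname{Length}(\partial X)$. Then $X$ and $Y$ have the same boundary data.
\end{lemma}

\begin{proof}
The finitely many critical points of $\ka$ cut $\partial X$ into open arcs. On the $i$-th arc we have $(\ka')^2=Q_i(\ka)$. Here $Q_i$ is smooth and positive on an open interval, tends to $0$ at both ends, and satisfies $Q_i'=2\ka''$. By (ii), the graphs of two different $Q_i$ are transverse wherever they meet. In particular they meet in at most countably many points.

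Let $\tk$ be the curvature of $\partial Y$. The inclusion of signatures and a change of variables give
\[
\operatorname{Length}(\partial X)=\int\sum_iQ_i(c)^{-1/2}dc
\le\int\sum_{\substack{\tk(y)=c\\ \tk'(y)\ne0}}\frac{dc}{|\tk'(y)|}
=\operatorname{Length}\{\tk'\ne0\}\le\operatorname{Length}(\partial Y).
\]
So equality holds throughout. Thus $\{\tk'\ne0\}$ has full measure, and for almost every $c$ all its points of curvature $c$ have signature in $\sig_X(\partial X)$. By continuity, $\sig_Y(\partial Y)=\sig_X(\partial X)$.

Take a maximal arc of $\{\tk'\ne0\}$, and write $(\tk')^2=Q(\tk)$ on it. The function $Q$ is smooth and positive, and its graph lies in the union of the graphs of the $Q_i$. By transversality it cannot pass from one of these graphs to another. Since $Q$ tends to $0$ at both ends, it coincides with one $Q_i$ on the whole interval of $Q_i$. So our arc is a copy of the $i$-th arc of $\partial X$, with the same arc length and curvature.

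By (i), the endpoints of our arc are non-degenerate critical points of $\tk$. Each is therefore adjacent to another maximal arc. The lengths of these arcs are bounded below, so finitely many of them fill up each component of $\partial Y$. At a common endpoint of two arcs, their copies in $\partial X$ end at the same point, by (ii). They lie on opposite sides of that point, because $\ka'''\ne0$ there and $\tk$ is smooth.

We have constructed a local isometry $\partial Y\to\partial X$ that preserves curvature. It is onto, since the signatures have the same image and no graph of a $Q_i$ is covered by the others. It is thus a covering, and it is bijective because the total lengths agree.
\end{proof}

Let $\mathcal G_n$ be the set of $\iota$ such that $X_\iota$ is regular and satisfies the conclusion of Lemma \ref{inclusion}. This set is residual. Domains with the same expansion have the same $C_0$, and hence the same boundary length. So Lemma \ref{reconstruct} proves Part (1). \hfill$\Box$

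\subsection{Proof of Part (2) of Theorem \ref{theorem}}

By Part (1), $\partial Y$ is a single closed curve with the same curvature, as a function of arc length, as $\partial X$. So an isometry of $\RR^2$ takes $\partial X$ to $\partial Y$. A domain is determined by its boundary, so this isometry takes $X$ to $Y$. \hfill$\Box$

\subsection{Proof of Proposition \ref{leading}}

The formula is Lemma \ref{values} (1), since $P_{2j+2}$ contains only terms of even degree. In particular the expansion determines $\int\ka^2ds$. A boundary component of length $\ell$ contributes at least $4\pi^2/\ell$ to this integral. So the number of components is bounded and their lengths are bounded below. They are bounded above because $C_0$ is fixed.

Let $j\ge1$. A monomial of degree $k\ge4$ in $P_{2j+2}$ contains $2j+2-k$ derivatives. After integration by parts, each factor carries at most $j-1$ of them. Since $\|\ka\|$ is bounded, the H\"older and Gagliardo--Nirenberg inequalities bound the integral of the monomial by $C(1+N_j)^{\vartheta}$, where
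\[
\vartheta=\frac{2j+1-k/2}{2j}<1 .
\]
Hence $N_j\le2I_j+C$, and the Sobolev inequality bounds every derivative of $\ka$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{CO} E.~Calabi, P.~J.~Olver, C.~Shakiban, A.~Tannenbaum and S.~Haker, \emph{Differential and numerically invariant signature curves applied to object recognition}, Int. J. Comput. Vision 26 (1998), 107--135.

\bibitem{GK} E.~Geiger and I.~A.~Kogan, \emph{Non-congruent non-degenerate curves with identical signatures}, arXiv:1912.09597.

\bibitem{GG} H.~Gimperlein and M.~Goffeng, \emph{On the magnitude function of domains in Euclidean space}, Amer. J. Math. 143 (2021), 939--967.

\bibitem{GGL1} H.~Gimperlein, M.~Goffeng and N.~Louca, \emph{Semiclassical analysis of a nonlocal boundary value problem related to magnitude}, arXiv:2201.11357.

\bibitem{GGL2} H.~Gimperlein, M.~Goffeng and N.~Louca, \emph{The magnitude and spectral geometry}, arXiv:2201.11363.

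\bibitem{K} M.~Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly 73 (1966), no.~4, part II, 1--23.

\bibitem{KK} A.~Kokot and I.~Klein, \emph{Metrics and uniqueness criteria on the signatures of closed curves}, arXiv:2009.13004.

\bibitem{L13} T.~Leinster, \emph{The magnitude of metric spaces}, Doc. Math. 18 (2013), 857--905.

\bibitem{MC} C.~L.~Mallows and J.~M.~C.~Clark, \emph{Linear-intercept distributions do not characterize plane sets}, J. Appl. Probab. 7 (1970), 240--244.

\bibitem{M13} M.~W.~Meckes, \emph{Positive definite metric spaces}, Positivity 17 (2013), 733--757.

\bibitem{M15} M.~W.~Meckes, \emph{Magnitude, diversity, capacities, and dimensions of metric spaces}, Potential Anal. 42 (2015), 549--572.

\bibitem{Mel} R.~B.~Melrose, \emph{Isospectral sets of drumheads are compact in $C^\infty$}, MSRI preprint, 1983.

\bibitem{O25} J.~O'Hara, \emph{Magnitude function determines generic finite metric spaces}, Discrete Analysis 2025:13.

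\bibitem{O26} J.~O'Hara, \emph{Identification of generic polygonal domains by integral-geometric invariants}, arXiv:2608.02288.

\bibitem{SW} G.~Segal and G.~Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES 61 (1985), 5--65.

\bibitem{W} P.~Waksman, \emph{Plane polygons and a conjecture of Blaschke's}, Adv. in Appl. Probab. 17 (1985), 774--793.

\bibitem{Z} M.~Zworski, \emph{Semiclassical Analysis}, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
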